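\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{\underline{a}}
\newcommand{\amax}{\overline{a}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{result*}{Result}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Sharp Kolmogorov and total variation stability\\[2mm] in P\'olya's characterization of the Gaussian law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
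We determine the exact order of stability in P\'olya's characterization of the Gaussian law, without moment assumptions. If a random variable and a normalised linear form in its independent copies are at Kolmogorov distance at most $\eps$, then the worst-case distance to the Gaussian laws is of order $\eps\log(e/\eps)$. For the total variation distance in $\R^d$ the order is $\min\{1,\eps(d/\log(2d)+\log(e/\eps))\}$, with constants independent of $d$. The classical power bounds of Meshalkin and Yanushkevichius follow in a stronger form. As an application we find the separation rate of a normality test based on the characterization.
\end{abstract}

\section{Introduction}

A characterization theorem is of use in statistics only if it is stable: a law that almost has the characteristic property should be close to the characterized family. This is not automatic. Cram\'er's decomposition theorem, for instance, is unstable in total variation, as shown by Bobkov, Chistyakov and G\"otze \cite{BCG}. In this paper we study the stability of the characterization of the Gaussian law by identically distributed linear forms.

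Fix $n\ge2$ and weights $a_1,\dots,a_n>0$ with $\sum_i a_i^2=1$. For a probability measure $\mu$ on $\R^d$, let $T\mu$ be the law of $a_1X_1+\dots+a_nX_n$, where the $X_i$ are independent with law $\mu$. Let $\G_d$ be the set of centred Gaussian laws on $\R^d$, degenerate ones included. The starting point is the following theorem, which goes back to P\'olya \cite{Polya}. We refer to \cite{KLR} for the version without moment conditions and to \cite{BR} for recent generalizations.

\begin{theorem}[\cite{Polya,KLR}]
$T\mu=\mu$ holds if and only if $\mu\in\G_d$.
\end{theorem}

The stability problem asks how far $\mu$ can be from $\G_d$ when $T\mu$ is only close to $\mu$. With $\|\cdot\|_K$ the Kolmogorov norm and $\|\cdot\|_{TV}$ the total variation norm, it asks for the order of
\begin{align*}
\Delta_K(\eps)&=\sup\Big\{\inf_{G\in\G_1}\|\mu-G\|_K:\ \mu\text{ a law on }\R,\ \|\mu-T\mu\|_K\le\eps\Big\},\\
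\Delta_{TV}(\eps,d)&=\sup\Big\{\inf_{G\in\G_d}\|\mu-G\|_{TV}:\ \mu\text{ a law on }\R^d,\ \|\mu-T\mu\|_{TV}\le\eps\Big\}.
\end{align*}
Meshalkin \cite{Mesh} obtained an estimate of order $\eps^{1/3}$ in the Kolmogorov distance, for two equal weights and standardised laws with a bounded third absolute moment. The strongest bound in this distance that we are aware of is due to Yanushkevichius.

\begin{theorem}[\cite{Yan}]\label{th:yan}
Let $n=2$, $p=\log\sqrt2/\log(1/\max(a_1,a_2))\ge 1$, and let $r\ge3p$ be an integer. Suppose that $X\sim\mu$ satisfies $\E|X|^r\le M$ and has the same moments of orders $1,\dots,r-1$ as $\No(0,1)$. If $\|\mu-T\mu\|_K\le\eps$ and $\eps$ is small enough, then
\[\|\mu-\No(0,1)\|_K\le C\eps^{1-2p/r},\]
where $C$ depends on the weights, $r$ and $M$.
\end{theorem}

See also \cite{YY85,YY07} for stability estimates in related characterizations by linear forms. Theorem \ref{th:yan} comes close to the exponent one only if many moments of $\mu$ are exactly Gaussian. Moreover, a bound that needs moments says nothing about $\Delta_K$. For example, symmetric $\alpha$-stable laws with $\alpha\uparrow2$ are approximate fixed points of $T$, and they have no variance. Our first result, contained in Theorem \ref{th:K} and Proposition \ref{prop:low1}, gives the exact order.

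\begin{result*}
There are constants $c,C>0$, depending only on the weights, such that for all $\eps\in(0,1]$
\[c\,\eps\log(e/\eps)\le\Delta_K(\eps)\le C\,\eps\log(e/\eps).\]
\end{result*}

Thus the loss of a power of $\eps$ in the classical bounds comes only from prescribing the variance of the approximating Gaussian law. For that formulation of the problem, Corollary \ref{cor:mom} gives the optimal exponent $1-2/r$ for all weights, with no condition on the moments of orders $3,\dots,r-1$. The logarithm, in contrast, is present even for densities bounded by twice the Gaussian density.

For the total variation distance we know of no earlier estimate, even on the line. Theorem \ref{th:TV} and Propositions \ref{prop:low1} and \ref{prop:low2} give the order jointly in $\eps$ and $d$.

\begin{result*}
There are constants $c,C>0$, depending only on the weights, such that for all $\eps\in(0,1]$ and $d\ge1$
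\[c\le\frac{\Delta_{TV}(\eps,d)}{\min\Big\{1,\ \eps\Big(\dfrac{d}{\log(2d)}+\log\dfrac e\eps\Big)\Big\}}\le C.\]
\end{result*}

In particular, along a sequence of growing dimensions the characterization is stable in total variation if and only if $\eps=o(\log d/d)$.

The proofs rest on the observation that an approximate fixed point puts mass $O(\eps)$ outside a ball of squared radius of order $d+\log(e/\eps)$, in suitable coordinates. We remove this mass and follow the iterates of $T$ to their Gaussian limit, in the manner of Zolotarev's method of ideal metrics \cite{Zol}. For the total variation distance we use that $T$ commutes with Gaussian convolution. Convolution turns the vanishing moments of the error into a total variation bound, and it also joins any approximate fixed point to $\G_d$ by a continuous path of approximate fixed points. We do not track the dependence of the constants on the weights, and we do not treat weights of both signs or non-Gaussian stable laws.

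Section 2 collects properties of the distances and of the iterates of $T$, and proves the tail inequality used throughout. Section 3 treats the Kolmogorov distance and Section 4 the total variation distance; each ends with the matching lower bounds. Section 5 contains the application to testing.

\section{Preliminaries}

Throughout, $c$ and $C$ denote positive constants that depend only on the weights and may change from line to line. Numbered constants are fixed. We put
\[\amin=\min_i a_i,\qquad \amax=\max_ia_i<1,\qquad \lambda=\log(e/\eps)\ge1,\]
and note that $1<\sum_ia_i\le\sqrt n$. We write $\gamma_s=\No(0,sI_d)$ and $\gamma=\gamma_1$.

\subsection{Distances and the defect}

For a finite signed measure $m$ on $\R^d$ with variation $|m|$, let $\|m\|_{TV}=\frac12|m|(\R^d)$, and let $S_bm$ be the image of $m$ under $x\mapsto bx$. Thus $T\mu=S_{a_1}\mu*\dots*S_{a_n}\mu$. If $d=1$, let $\hat m(u)=\int e^{iux}m(dx)$, and if also $m(\R)=0$, let $\|m\|_K=\sup_x|m((-\infty,x])|\le\|m\|_{TV}$.

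\begin{definition}
The \emph{Kolmogorov defect} of a law $\mu$ on $\R$ is $\|\mu-T\mu\|_K$. The \emph{total variation defect} of a law $\mu$ on $\R^d$ is $\|\mu-T\mu\|_{TV}$.
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\|\cdot\|$ be either norm, $\mu,\nu$ probability measures and $m,m'$ signed measures of total mass zero.
\begin{enumerate}[(1)]
\item $\|S_bm\|=\|m\|$ for $b\neq0$, $\|m*\nu\|\le\|m\|$, and $\|m*m'\|_{TV}\le2\|m\|_{TV}\|m'\|_{TV}$.
\item $\|\nu-T\nu\|\le\|\mu-T\mu\|+(n+1)\|\mu-\nu\|$.
\item The defect of $\mu*\nu$ is at most the sum of the defects of $\mu$ and $\nu$. In particular, convolution with $G\in\G_d$ does not increase the defect. Linear maps do not increase the total variation defect.
\item If $G\in\G_d$ and $G+m$ is a probability measure, then
\[T(G+m)=G+L_Gm+Q,\qquad L_Gm:=\sum_{i=1}^nS_{a_i}m*S_{\sqrt{1-a_i^2}}\,G,\]
with $\|Q\|_{TV}\le C\|m\|_{TV}^2$.
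\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is standard. Replacing one factor at a time gives $\|T\mu-T\nu\|\le n\|\mu-\nu\|$, hence (2). For (3), note that $T(\mu*\nu)=T\mu*T\nu$ and that $T$ commutes with linear maps. For (4), expand the convolution product and use (1) and $\|m\|_{TV}\le1$.
\end{proof}

We shall use that the total variation distance is lower semicontinuous under weak convergence. Distances between Gaussian laws are controlled by the Hilbert--Schmidt norm.

\begin{theorem}[{\cite[Theorem 1.1]{DMR}}]\label{th:DMR}
For every $d\times d$ covariance matrix $\Sigma$,
\[\tfrac1{100}\min\big(1,\|\Sigma-I_d\|_{HS}\big)\le\|\No(0,\Sigma)-\gamma\|_{TV}\le\tfrac32\|\Sigma-I_d\|_{HS}.\]
\end{theorem}

For singular $\Sigma$ the distance equals one and the statement is trivial.

\begin{corollary}\label{cor:rare}
If $G,G_0\in\G_d$ and $\|G-G_0\|_{TV}\le1/200$, then for every Borel set $A$
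\[|G(A)-G_0(A)|\le100\sqrt{G_0(A)}\,\|G-G_0\|_{TV}.\]
\end{corollary}

\begin{proof}
The two laws have the same support, so we may assume $G_0=\gamma$ and $G=\No(0,\Sigma)$. The eigenvalues $x_i$ of $\Sigma-I_d$ satisfy $\sum_ix_i^2\le10^4\|G-\gamma\|^2_{TV}\le1/4$. Hence
\[\int\Big(\frac{dG}{d\gamma}-1\Big)^2d\gamma=\prod_i(1-x_i^2)^{-1/2}-1\le\sum_ix_i^2,\]
and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsection{Iterating the linear form}

We index the iterates of $T$ by a weighted tree, as is customary for smoothing transformations \cite{DL}. For a finite word $v=v_1\dots v_j$ in the letters $1,\dots,n$, put $a_v=a_{v_1}\cdots a_{v_j}$. The empty word has weight one. For $w\in(0,1]$ let $I_w=\{v:a_v\ge w\}$, and let $J_w$ be the set of words outside $I_w$ whose parent lies in $I_w$. Denote by $T_w\mu$ the convolution of the measures $S_{a_v}\mu$, $v\in J_w$.

\begin{lemma}\label{lem:tree}
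\begin{enumerate}[(1)]
\item We have $\sum_{v\in J_w}a_v^2=1$ and $\amin w\le a_v<w$ for $v\in J_w$. Moreover $|J_w|\ge w^{-2}$, $cw^{-2}\le|I_w|\le Cw^{-2}$, $\sum_va_v^3\le C$ and $\sum_{v\notin I_w}a_v^3\le Cw$.
\item There are probability measures $\pi_v$, depending on $\mu$ and $w$, such that
\[\mu-T_w\mu=\sum_{v\in I_w}S_{a_v}(\mu-T\mu)*\pi_v.\]
\item If $\mu$ is centred with covariance $\Sigma$, then $T_w\mu\to\No(0,\Sigma)$ weakly as $w\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the list consisting of the empty word. Go through $I_w$ in order of increasing length and replace each word by its $n$ children. The final list is $J_w$. Each step preserves the sum of the $a_v^2$ over the list. In the convolution of the $S_{a_v}\mu$ over the list, it replaces one factor $S_{a_v}\mu$ by $S_{a_v}T\mu$. This proves (2), as well as $\sum_{J_w}a_v^2=1$ and $|J_w|=(n-1)|I_w|+1$. The bounds on $a_v$ hold by definition and imply those on the cardinalities. Finally, $\sum_va_v^3=(1-\sum_ia_i^3)^{-1}$, and
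\[\sum_{v\notin I_w}a_v^3=\Big(\sum_{v\in J_w}a_v^3\Big)\Big(\sum_va_v^3\Big)\le Cw.\]
Point (3) is Lindeberg's central limit theorem.
\end{proof}

\subsection{Tails of approximate fixed points}

The next inequality takes the place of moment assumptions. Its form resembles that of Hoffmann-J\o rgensen's inequality \cite{HJ}.

\begin{proposition}\label{prop:tail}
There are constants $B,C_0\ge1$, depending only on the weights, with the following property. Let $X$ have total variation defect at most $\eps$, or let $d=1$ and $X$ have Kolmogorov defect at most $\eps$. Then $q(r)=\p(|X|>r)$ satisfies
\[q(Br)\le C_0\big(\eps+q(r)^2\big),\qquad r>0.\]
\end{proposition}

\begin{proof}
Let $X'$ be an independent copy of $X$, $Y=X-X'$ and $p(r)=\p(|Y|>r)$. The law $\nu$ of $Y$ is symmetric and has defect at most $2\eps$ by Lemma \ref{lem:basic}. Put $\kappa=(1-\amax^2)/2$, and fix $A\ge2\sqrt n$ so large that
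\[(A-2\sqrt n)^2-\amax^2A^2-1\ge\kappa A^2.\]
With $\phi(y)=\min(|y|^2,A^2r^2)$ and independent random signs $\xi_i$, define
\[D(y_1,\dots,y_n)=\E\,\phi\Big(\sum_i\xi_ia_iy_i\Big)-\sum_ia_i^2\phi(y_i).\]
For independent copies $Y_i$ of $Y$, symmetry gives
\begin{equation}\label{eq:ED}
\E D(Y_1,\dots,Y_n)=\int\phi\,d(T\nu-\nu)=\int_0^{A^2r^2}(T\nu-\nu)\{|y|^2>s\}\,ds\le4\eps A^2r^2.
\end{equation}
We always have $D\ge-A^2r^2$. Suppose now that, for some $j$, $|y_i|\le r$ for all $i\ne j$.
\begin{itemize}
\item If $a_j|y_j|\le(A-\sqrt n)r$, all the signed sums have norm at most $Ar$. The first term of $D$ then equals $\sum_ia_i^2|y_i|^2$, so $D\ge0$.
\item Otherwise all the signed sums have norm at least $(A-2\sqrt n)r$, while $\sum_ia_i^2\phi(y_i)\le\amax^2A^2r^2+r^2$. So $D\ge\kappa A^2r^2$.
\end{itemize}
The probability that two of the $|Y_i|$ exceed $r$ is at most $n^2p(r)^2$. Thus \eqref{eq:ED} yields
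\[\kappa\,p(Ar/a_1)\,(1-p(r))^{n-1}\le4\eps+n^2p(r)^2.\]
It follows that $p(Ar/a_1)\le C(\eps+p(r)^2)$ for all $r>0$, the case $p(r)>1/2$ being trivial. We apply this at $2r$, and use $p(2r)\le2q(r)$ and $p(s)\ge q(s+r)(1-q(r))$. This gives the claim with $B=1+2A/a_1$, the case $q(r)>1/2$ being again trivial.
\end{proof}

\section{Stability in the Kolmogorov distance}

In this section $d=1$.

\subsection{Laws with bounded support}

The following estimate is the analytic core of the section. Its proof contains a Berry--Esseen bound for summands that are already close to Gaussian. Such bounds go back to Zolotarev and Paulauskas; see Mattner \cite{Mat} for their history and for a recent sharpening in the identically distributed case. We need unequal weights and give a direct argument.

\begin{proposition}\label{prop:bounded}
There is $c_0>0$, depending only on the weights, such that the following holds. Let $\nu$ be a centred law with variance one, supported in $[-R,R]$, and let $\delta=\|\nu-T\nu\|_K$. If $\delta R^3\le c_0$, then
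\[\|\nu-\gamma\|_K\le C\delta R^2.\]
\end{proposition}

\begin{proof}
Note that $R\ge1$. Put $\eta=\|\nu-\gamma\|_K>0$ and $g(u)=\hat\nu(u)-e^{-u^2/2}$. We first bound $g$ in three ways.

The measure $m=\nu-T\nu$ is supported in $[-\sqrt nR,\sqrt nR]$ and annihilates polynomials of degree at most two. The derivative of $x\mapsto e^{iux}-1-iux+u^2x^2/2$ is bounded by $|u|^3x^2/2$. Integration by parts therefore gives $|\hat m(u)|\le C\delta R^3|u|^3$. By Lemma \ref{lem:tree}, letting $w\to0$,
\begin{equation}\label{eq:g3}
|g(u)|\le\sum_v|\hat m(a_vu)|\le C\delta R^3|u|^3.
\end{equation}
Let $F$ and $\Phi$ be the distribution functions of $\nu$ and $\gamma$. Since $F(R)=1$, we have $1-\Phi(R)\le\eta$. As $\int_R^\infty(1-\Phi)\le(1-\Phi(R))/R$, it follows that $\int|F-\Phi|\le4R\eta$. Now $g(u)=-iu\int e^{iux}(F-\Phi)(x)\,dx$, so by this bound and Plancherel's identity
\begin{equation}\label{eq:g1}
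|g(u)|\le4R\eta|u|,\qquad\int_\R\frac{|g(u)|^2}{u^2}\,du\le8\pi R\eta^2.
\end{equation}
Put $u_0=1/(20R\eta)$. For $c_0$ small, \eqref{eq:g3} and \eqref{eq:g1} imply
\begin{equation}\label{eq:cf}
|\hat\nu(u)|\le e^{-u^2/4}\ \text{ for }|u|\le2,\qquad|\hat\nu(u)|\le e^{-2}+\tfrac15\le e^{-1}\ \text{ for }2\le|u|\le u_0.
\end{equation}

Let $A\ge320$ be a constant to be chosen, and set $w=1/(AR)$, $U=u_0/w=A/(20\eta)$ and $N=|J_w|\ge A^2R^2$. Esseen's smoothing inequality \cite[XVI.3]{Feller} gives
\[\|T_w\nu-\gamma\|_K\le\int_0^U\big|\widehat{T_w\nu}(u)-e^{-u^2/2}\big|\frac{du}u+\frac4U,\]
and $4/U\le\eta/4$. With $\beta_v(u)=\max(|\hat\nu(a_vu)|,e^{-a_v^2u^2/2})$, we have
\[\big|\widehat{T_w\nu}(u)-e^{-u^2/2}\big|\le\sum_{v\in J_w}|g(a_vu)|\prod_{v'\in J_w\setminus\{v\}}\beta_{v'}(u).\]
We split the integral at $2/w$.
\begin{itemize}
\item For $u\le2/w$, each product is at most $e^{-(1-w^2)u^2/4}\le e^{-u^2/8}$ by \eqref{eq:cf}. By \eqref{eq:g3} and $\sum_{J_w}a_v^3\le w$, this range contributes at most $C\delta R^3w\le C\delta R^2$.
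\item For $2/w<u\le U$, all the points $a_{v'}u$ lie in $[2\amin,u_0]$, so $\beta_{v'}(u)\le e^{-\amin^2}$ by \eqref{eq:cf}. In each product we use this for all factors but one. The remaining factor is at most $e^{-a_{v'}^2u^2/2}+|g(a_{v'}u)|$. By \eqref{eq:g1} and $a_v/a_{v'}\le1/\amin$,
\begin{align*}
\int_0^\infty|g(a_vu)|e^{-a_{v'}^2u^2/2}\frac{du}u&\le CR\eta,\\
\int_0^U|g(a_vu)g(a_{v'}u)|\frac{du}u&\le\int_0^{u_0}|g(s)|^2\frac{ds}s\le8\pi R\eta^2u_0\le2\eta.
\end{align*}
Since $R\le\sqrt N$, this range contributes at most $CN^{3/2}e^{-\amin^2N}\eta$. This is at most $\eta/4$ once $A$ is large enough, because $N\ge A^2$.
\end{itemize}
Hence $\|T_w\nu-\gamma\|_K\le C\delta R^2+\eta/2$. By Lemma \ref{lem:tree} we also have $\|\nu-T_w\nu\|_K\le|I_w|\delta\le C\delta R^2$. Therefore $\eta\le C\delta R^2+\eta/2$.
\end{proof}

\subsection{First main result}

\begin{theorem}\label{th:K}
Let $\mu$ be any law on $\R$ with $\|\mu-T\mu\|_K\le\eps$, where $\eps\in(0,1]$. Then there is $\sigma\ge0$ such that
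\[\|\mu-\No(0,\sigma^2)\|_K\le C\eps\log(e/\eps).\]
\end{theorem}

\begin{proof}
We may assume that $\eps$ is below a small constant. Let $q(r)=\mu\{|x|>r\}$ and
\[R=\inf\{r\ge0:q(r)\le2C_0\eps\}.\]
Then $q(R)\le2C_0\eps$, and Proposition \ref{prop:tail} shows that for $r>0$
\begin{equation}\label{eq:imp}
q(r)\le\sqrt\eps\quad\Longrightarrow\quad R\le Br.
\end{equation}
If $R=0$ we take $\sigma=0$. So let $R>0$.

Let $\nu_0$ be obtained from $\mu$ by moving the mass outside $[-R,R]$ to the origin, and let $b$ be its mean. By Lemma \ref{lem:basic}, $\nu_0$ has defect at most $C\eps$. Integration by parts gives
\[\Big(\sum_ia_i-1\Big)|b|=\Big|\int x\,d(T\nu_0-\nu_0)\Big|\le CR\eps.\]
Put $\theta=|b|/(R+|b|)\le C\eps$ and $\nu=(1-\theta)\nu_0+\theta\delta_{-R\operatorname{sgn}b}$. The law $\nu$ is centred and supported in $[-R,R]$. It satisfies $\|\mu-\nu\|_{TV}\le C\eps$, and so it has defect at most $C\eps$. Let $\sigma^2$ be its variance.

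By Chebyshev's inequality, $q(r)\le\sigma^2/r^2+C\eps\le\sqrt\eps$ for every $r>0$ with $r^2\ge2\sigma^2/\sqrt\eps$. By \eqref{eq:imp}, $R\le C\sigma\eps^{-1/4}$, and in particular $\sigma>0$. Since $\eps(R/\sigma)^3\le C\eps^{1/4}$, Proposition \ref{prop:bounded} applies to $S_{1/\sigma}\nu$. As $R\ge\sigma$, we obtain
\begin{equation}\label{eq:KR}
\|\mu-\No(0,\sigma^2)\|_K\le C\eps R^2/\sigma^2.
\end{equation}
The right-hand side is at most $C\sqrt\eps$, so $q(\sigma\sqrt{2\lambda})\le2e^{-\lambda}+C\sqrt\eps\le C\sqrt\eps$. Proposition \ref{prop:tail} improves this to $q(B\sigma\sqrt{2\lambda})\le C\eps\le\sqrt\eps$. By \eqref{eq:imp},
\begin{equation}\label{eq:R}
R^2\le2B^4\sigma^2\lambda.
\end{equation}
Inserting \eqref{eq:R} in \eqref{eq:KR} concludes the proof.
\end{proof}

In the setting of Theorem \ref{th:yan} the Gaussian law is prescribed by the first two moments. There we obtain the following bound.

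\begin{corollary}\label{cor:mom}
Let $X\sim\mu$ be as in Theorem \ref{th:K}, with $\E X=0$, $\E X^2=1$ and $\E|X|^r\le M$ for some real $r>2$. Then
\[\|\mu-\No(0,1)\|_K\le C\big(\eps\log(e/\eps)+M^{2/r}\eps^{1-2/r}\big).\]
\end{corollary}

\begin{proof}
We keep the notation of the previous proof and assume again that $\eps$ is small. H\"older's inequality gives $\E[X^2;|X|>R]\le2C_0M^{2/r}\eps^{1-2/r}$. If $R=0$, the left-hand side is one and there is nothing to prove. Otherwise
\[\sigma^2=(1-\theta)\E[X^2;|X|\le R]+\theta R^2,\]
and $\theta R^2\le C\eps\lambda\sigma^2\le\sigma^2/2$ by \eqref{eq:R}. Hence $\sigma^2\le2$ and $|1-\sigma^2|\le\E[X^2;|X|>R]+C\eps\lambda$. Now combine Theorems \ref{th:DMR} and \ref{th:K}.
\end{proof}

\begin{example}
The exponent $1-2/r$ cannot be improved. Take $x=\eps^{-1/r}$, $s=(1-\eps^{1-2/r})/(1-\eps)$ and $\mu=(1-\eps)\gamma_s+\frac\eps2(\delta_{-x}+\delta_x)$. This law is standardised, has a bounded $r$-th absolute moment, and has defect at most $(n+1)\eps$. Its distance to $\No(0,1)$ is of order $\eps^{1-2/r}$ as $\eps\to0$, although it is within $\eps$ of $\gamma_s$.
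\end{example}

\subsection{Lower bounds}

The logarithm is caused by an odd fixed point of the linearised map $L_\gamma$. It has polynomial tails, so it must be truncated before it can be added to the Gaussian density.

\begin{proposition}\label{prop:low1}
There are $c,\eps_1>0$ such that for every $\eps\in(0,\eps_1]$ some law $\mu$ on $\R$, with density at most twice the standard Gaussian density, satisfies
\[\|\mu-T\mu\|_{TV}\le\eps,\qquad\inf_{G\in\G_1}\|\mu-G\|_K\ge c\,\eps\log(e/\eps).\]
Consequently, for all $\eps\in(0,1]$ and $d\ge1$, both $\Delta_K(\eps)$ and $\Delta_{TV}(\eps,d)$ are at least $c\,\eps\log(e/\eps)$.
\end{proposition}

\begin{proof}
Consider the bounded odd function
\[h(x)=\int_0^\infty u^2e^{-u^2/2}\sin(ux)\,du,\]
which we identify with the signed measure $h(x)\,dx$. Three integrations by parts give $|h(x)|\le C|x|^{-3}$. By Fourier inversion, $\hat h(u)=i\pi u|u|e^{-u^2/2}$. Since the weights are positive,
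\[\widehat{L_\gamma h}(u)=\sum_i\hat h(a_iu)e^{-(1-a_i^2)u^2/2}=\sum_ia_i^2\,\hat h(u)=\hat h(u),\]
that is, $L_\gamma h=h$.

For small $\theta>0$ put $R^2=\log(1/\theta)$, $m=\theta h\mathbf 1_{[-R,R]}$ and $\mu=\gamma+m$. On $[-R,R]$ the Gaussian density is at least $\sqrt{\theta/(2\pi)}$, which exceeds $\theta|h|$. As $h$ is odd, $\mu$ is a probability measure, and its density obeys the stated bound. By Lemma \ref{lem:basic},
\[\mu-T\mu=(m-\theta h)-L_\gamma(m-\theta h)-Q,\]
and therefore
\[\|\mu-T\mu\|_{TV}\le(n+1)\|m-\theta h\|_{TV}+C\theta^2\le\frac{C\theta}{\log(1/\theta)}.\]
For $\theta=c\eps\lambda$, with $c$ and $\eps$ small, this is at most $\eps$. On the other hand,
\[\int_0^Rh(x)\,dx=\int_0^\infty ue^{-u^2/2}(1-\cos Ru)\,du\longrightarrow1\qquad(R\to\infty).\]
So $\mu((0,\infty))\ge1/2+\theta/2$, whereas $G((0,\infty))\le1/2$ for all $G\in\G_1$. This proves the first assertion.

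In dimension $d$, take $\mu\otimes\No(0,I_{d-1})$, which has the same defect, and project on the first coordinate. For $\eps>\eps_1$, use that $\Delta_K$ and $\Delta_{TV}$ are non-decreasing in $\eps$ and that $\eps\lambda\le1$.
\end{proof}

\section{Stability in total variation}

Put
\[\Lambda=\frac d{\log(2d)}+\lambda,\qquad\eta_0=10^{-4}n^{-2}.\]
We first work near the standard Gaussian law, under the assumption
\begin{equation}\label{eq:A}
\|\mu-T\mu\|_{TV}\le\eps\le\eps_0,\qquad\|\mu-\gamma\|_{TV}\le\eta_0,
\end{equation}
where $\eps_0$ is a small constant depending only on the weights. The restriction to a neighbourhood of $\gamma$ is lifted in Section \ref{sec:main}.

\subsection{Removing outliers}

Let $\Pi_V$ denote the orthogonal projection onto a linear subspace $V\subset\R^d$.

\begin{lemma}\label{lem:sub}
Assume \eqref{eq:A}. There is a constant $C_1$, depending only on the weights, such that for every $\ell\ge1$ and every subspace $V$ of dimension at most $\ell$
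\[\mu\big\{|\Pi_Vx|>10B\sqrt{\ell+\lambda}\big\}\le C_1\eps.\]
\end{lemma}

\begin{proof}
Let $X\sim\mu$ and let $z$ be a unit vector. By Theorem \ref{th:K}, the law of $\langle X,z\rangle$ is within Kolmogorov distance $C\eps\lambda$ of some $\No(0,\sigma^2)$. It is also within $\eta_0$ of $\No(0,1)$. For $\eps_0$ small this forces $\sigma\le2$, so
\[\p\big(|\langle X,z\rangle|>3\sqrt\lambda\big)\le2e^{-9\lambda/8}+C\eps\lambda\le C\eps\lambda.\]
We may assume $V\neq\{0\}$. Let $Z$ be a standard Gaussian vector in $V$, independent of $X$. Conditioning on $Z$ gives
\begin{equation}\label{eq:dir}
\p\big(|\langle X,Z\rangle|>3\sqrt\lambda|Z|\big)\le C\eps\lambda.
\end{equation}
Fix $x$ with $|\Pi_Vx|>10\sqrt{\ell+\lambda}$, and write $Z=\zeta\,\Pi_Vx/|\Pi_Vx|+Z'$ with $Z'$ orthogonal to $\Pi_Vx$. The event
\[\big\{\sqrt\lambda/2\le\zeta\le\sqrt\lambda/2+1,\ |Z'|^2\le2\ell\big\}\]
has probability at least $\frac12(2\pi)^{-1/2}e^{-\lambda/4-1}\ge c\eps^{1/4}$. On it, $|Z|\le\frac32\sqrt{\ell+\lambda}$ and $\langle x,Z\rangle>5\sqrt\lambda\sqrt{\ell+\lambda}\ge3\sqrt\lambda|Z|$. By \eqref{eq:dir} and Fubini's theorem,
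\[\mu\big\{|\Pi_Vx|>10\sqrt{\ell+\lambda}\big\}\le C\lambda\eps^{3/4}.\]
Since $\lambda^2\eps^{3/2}\le C\eps$, Proposition \ref{prop:tail} applied to $\Pi_VX$ finishes the proof.
\end{proof}

To reach the order $d/\log(2d)$ instead of $d$, we must also remove outliers that concentrate near a subspace of small dimension. We do this greedily, in the spirit of the filtering methods of robust statistics \cite{DK}. Put
\[k=\lfloor d^{1/4}\rfloor,\qquad r=10B\sqrt{k^2+\lambda},\qquad R=10B\sqrt{d+\lambda}.\]
Since $k^2\le d\le16k^4$, we have $r\le R\le4kr$.

\begin{lemma}\label{lem:prune}
Assume \eqref{eq:A}. There is a centred, compactly supported law $\nu$ with $\|\mu-\nu\|_{TV}\le C\eps$ such that $m=\nu-T\nu$ satisfies
\begin{equation}\label{eq:m}
|m|(\R^d)\le C\eps,\qquad|m|\{|x|>\sqrt nR\}=0,\qquad|m|\{|\Pi_Wx|>\sqrt nr\}\le C\eps/k
\end{equation}
for every subspace $W$ of dimension at most $k$.
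\end{lemma}

\begin{proof}
Write $E_V=\{|\Pi_Vx|>r\}$, so that $E_V\cup E_W\subset E_{V+W}$. Start with $V=\{0\}$. As long as some $W$ of dimension at most $k$ satisfies $\mu(E_W\setminus E_V)>C_1\eps/k$, replace $V$ by $V+W$. After $k$ steps we would have $\dim V\le k^2$ and $\mu(E_V)>C_1\eps$, contrary to Lemma \ref{lem:sub}. So the procedure stops earlier, at a subspace $V$ with $\mu(E_V)\le C_1\eps$.

Let $\nu_0$ be obtained from $\mu$ by moving the mass of $E_V\cup\{|x|>R\}$ to the origin. By Lemma \ref{lem:sub} and the stopping rule, $\nu_0$ has the properties
\begin{equation}\label{eq:nu}
\|\mu-\nu_0\|_{TV}\le C\eps,\qquad\nu_0\{|x|>R\}=0,\qquad\nu_0(E_W)\le C_1\eps/k\ \text{ if }\dim W\le k.
\end{equation}
For any law $\nu_0$ with these properties, $\nu_0-T\nu_0$ satisfies \eqref{eq:m}. This follows from Lemma \ref{lem:basic}, from $|\nu_0-T\nu_0|\le\nu_0+T\nu_0$, and from
\[T\nu_0\{|\Pi_Wx|>\sqrt nr\}\le n\,\nu_0(E_W).\]

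It remains to centre $\nu_0$. Write its mean as $bz$, with $b\ge0$ and $|z|=1$. Using \eqref{eq:m} with $W=\R z$, and $R\le4kr$, we get
\[\Big(\sum_ia_i-1\Big)b\le\int|\langle x,z\rangle|\,d|\nu_0-T\nu_0|\le C\eps r+C\eps R/k\le C\eps r.\]
Put $\theta=b/(r+b)\le C\eps$ and $\nu=(1-\theta)\nu_0+\theta\delta_{-rz}$. This law is centred. It still satisfies \eqref{eq:nu}, because $-rz$ lies in no $E_W$.
\end{proof}

\subsection{Bounds after Gaussian convolution}

Convolution with a smooth density converts closeness in a weak metric into closeness in total variation. Inequalities of this kind were used by Rachev and Yukich \cite{RY}, and were proved for the Wasserstein and Toscani--Fourier distances on the line by Mariucci and Rei\ss\ \cite[Section 4]{MR}. We need a version with the right dependence on $d$. It is based on the second moment identity for Gaussian mixtures that is familiar from minimax testing \cite{IS}.

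\begin{proposition}\label{prop:smooth}
Assume \eqref{eq:A} and let $\tau=1-\amax^2$. There is $G\in\G_d$ such that
\[\|(\mu-G)*\gamma_\tau\|_{TV}\le C\eps\Lambda.\]
\end{proposition}

\begin{proof}
Let $\nu$ and $m$ be as in Lemma \ref{lem:prune}, and put
\[\Lambda_0=nr^2+\frac{4nR^2}{\log(ek)}.\]
Then $\Lambda_0\le C\Lambda$, since $k^2\le\sqrt d$ and $\log(ek)\ge c\log(2d)$.

\emph{Step 1: large inner products are rare.} The matrix $M=\int xx^\top|m|(dx)$ has trace at most $C\eps R^2$. Let $s_1\ge s_2\ge\dots$ be its eigenvalues, let $W$ be spanned by orthonormal eigenvectors for $s_1,\dots,s_k$, and let $\Pi=I_d-\Pi_W$. Then
\[\iint\langle\Pi x,\Pi y\rangle^2\,|m|(dx)\,|m|(dy)=\sum_{i>k}s_i^2\le\frac{(\tr M)^2}k\le\frac{C\eps^2R^4}k.\]
Because $\log(ek)\le4k^{1/4}$, the inequality $|\langle x,y\rangle|>\Lambda_0$ implies one of
\[|\Pi_Wx|>\sqrt nr,\qquad|\Pi_Wy|>\sqrt nr,\qquad|\langle\Pi x,\Pi y\rangle|>R^2k^{-1/4}.\]
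By \eqref{eq:m} and Markov's inequality,
\begin{equation}\label{eq:pairs}
|m|\otimes|m|\,\big\{|\langle x,y\rangle|>\Lambda_0\big\}\le C\eps^2k^{-1/2}.
\end{equation}

\emph{Step 2: one rescaled error.} Let $b>0$ and $t=b^2/\tau$. The density of $S_bm*\gamma_\tau$ with respect to $\gamma_\tau$ is
\[f(z)=\int\exp\Big(\frac{b\langle x,z\rangle}\tau-\frac{b^2|x|^2}{2\tau}\Big)m(dx),\]
and
\[4\|S_bm*\gamma_\tau\|_{TV}^2\le\int f^2d\gamma_\tau=\iint e^{t\langle x,y\rangle}m(dx)\,m(dy).\]
The laws $\nu$ and $T\nu$ are centred and have the same covariance. So $m$ annihilates polynomials of degree at most two, and Taylor's formula bounds the last integral by
\[\frac{t^3}6\iint|\langle x,y\rangle|^3e^{t|\langle x,y\rangle|}\,|m|(dx)\,|m|(dy).\]
Suppose $t\Lambda_0\le1$. Where $|\langle x,y\rangle|\le\Lambda_0$, the integrand is at most $e\Lambda_0^3$. On the whole support we have $|\langle x,y\rangle|\le nR^2\le\Lambda_0\log(ek)/4$, so the integrand is at most $\Lambda_0^3\log^3(ek)\,(ek)^{1/4}$. By \eqref{eq:pairs}, the integral is at most $C\eps^2\Lambda_0^3$. If $t\Lambda_0>1$ we simply use $\|m\|_{TV}\le C\eps$. With $w=\sqrt{\tau/\Lambda_0}\le1$, this shows
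\begin{equation}\label{eq:one}
\|S_bm*\gamma_\tau\|_{TV}\le C\eps\min\big(1,(b/w)^3\big),\qquad b>0.
\end{equation}

\emph{Step 3: summation over the tree.} By Lemma \ref{lem:tree} and \eqref{eq:one}, for every $w'\in(0,1]$
\begin{align*}
\|(\nu-T_{w'}\nu)*\gamma_\tau\|_{TV}&\le\sum_v\|S_{a_v}m*\gamma_\tau\|_{TV}\\
&\le C\eps\Big(|I_w|+w^{-3}\sum_{v\notin I_w}a_v^3\Big)\le C\eps w^{-2}\le C\eps\Lambda.
\end{align*}
As $w'\to0$, $T_{w'}\nu$ converges weakly to some $G\in\G_d$. We conclude by lower semicontinuity and $\|\mu-\nu\|_{TV}\le C\eps$.
\end{proof}

The convolution can now be removed. The reason is that in $T\mu$ each summand is already smoothed by the others, which are nearly Gaussian.

\begin{proposition}\label{prop:local}
There are constants $c_1,C_2>0$, depending only on the weights, such that the following holds. If \eqref{eq:A} is satisfied and $\eps\Lambda\le c_1$, then $\|\mu-G\|_{TV}\le C_2\eps\Lambda$ for some $G\in\G_d$.
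\end{proposition}

\begin{proof}
Take $G=\No(0,\Sigma)$ from Proposition \ref{prop:smooth}, and put $h=\mu-G$ and $\kappa=\|h*\gamma_\tau\|_{TV}\le C\eps\Lambda$. For $c_1$ small we have $\kappa\le\eta_0$, so $\|G*\gamma_\tau-\gamma_{1+\tau}\|_{TV}\le2\eta_0$. Theorem \ref{th:DMR} gives first $\|\Sigma-I_d\|_{HS}\le400\eta_0$ and then $\|G-\gamma\|_{TV}\le600\eta_0$.

Since $TG=G$, we can write
\[T\mu-G=\sum_{i=1}^nS_{a_i}h*\pi_i,\]
where $\pi_i$ is the convolution of the $S_{a_j}G$, $j<i$, and the $S_{a_j}\mu$, $j>i$. We have $\|\pi_i-\gamma_{1-a_i^2}\|_{TV}\le600n\eta_0$. Moreover $(1-a_i^2)/a_i^2\ge\tau$, so
\[\|S_{a_i}h*\gamma_{1-a_i^2}\|_{TV}=\|h*\gamma_{(1-a_i^2)/a_i^2}\|_{TV}\le\kappa.\]
By Lemma \ref{lem:basic},
\[\|h\|_{TV}\le\eps+\|T\mu-G\|_{TV}\le\eps+n\kappa+1200n^2\eta_0\|h\|_{TV}.\]
As $1200n^2\eta_0<1/2$, we obtain $\|h\|_{TV}\le2(\eps+n\kappa)$.
\end{proof}

\subsection{Second main result}\label{sec:main}

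We pass from the local estimate to the global one along the heat flow. Flows have served the same purpose in the stability theory of functional inequalities, see \cite{DEFFL}.

\begin{theorem}\label{th:TV}
Let $\mu$ be any law on $\R^d$ with $\|\mu-T\mu\|_{TV}\le\eps$, where $\eps\in(0,1]$. Then there is $G\in\G_d$ such that
\[\|\mu-G\|_{TV}\le C\eps\Big(\frac d{\log(2d)}+\log\frac e\eps\Big).\]
\end{theorem}

\begin{proof}
We may assume $\eps\Lambda<\min(\eps_0,c_1,\eta_0/(2C_2))$, since otherwise the bound is trivial. For $s>0$ put
\[\mu_s=\mu*\gamma_s,\qquad D(s)=\inf_{G\in\G_d}\|\mu_s-G\|_{TV}.\]
The function $D$ is continuous on $(0,\infty)$, because $|D(s)-D(s')|\le\|\gamma_s-\gamma_{s'}\|_{TV}$. By dominated convergence,
\[D(s)\le\int\|\delta_x*\gamma_s-\gamma_s\|_{TV}\,\mu(dx)\longrightarrow0\qquad(s\to\infty).\]
Suppose $D(s)<\eta_0$. Then $\mu_s$ is within $\eta_0$ of some $G\in\G_d$, which is non-degenerate since $\mu_s$ has a density. By Lemma \ref{lem:basic}, $\mu_s$ has defect at most $\eps$. After an invertible linear map it therefore satisfies \eqref{eq:A}, and Proposition \ref{prop:local} gives $D(s)\le C_2\eps\Lambda$.

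Thus $D$ takes no value in the non-empty interval $(C_2\eps\Lambda,\eta_0)$. By the intermediate value theorem, $D(s)\le C_2\eps\Lambda$ for all $s>0$.

Choose $G_s\in\G_d$ with $\|\mu_s-G_s\|_{TV}\le2C_2\eps\Lambda<\eta_0$. The family $(\mu_s)_{s\le1}$ is tight, so some fixed ball has $G_s$-measure at least $1/2$ for all $s\le1$. Hence the covariance matrices of these $G_s$ are bounded, and along a sequence $s\to0$ they converge weakly to some $G\in\G_d$. Since $\mu_s\to\mu$ weakly, lower semicontinuity gives $\|\mu-G\|_{TV}\le2C_2\eps\Lambda$.
\end{proof}

\subsection{Lower bounds in high dimension}

To produce the term $d/\log d$, we insert an outlier of length $\sqrt d$ along a coordinate axis, with probability $\eps$ at each node of the tree. Such an outlier remains visible at about $d/\log d$ nodes.

\begin{proposition}\label{prop:low2}
There are $c,d_0>0$, depending only on the weights, such that for all $d\ge d_0$ and $\eps\in(0,1]$
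\[\Delta_{TV}(\eps,d)\ge c\min\Big(1,\frac{\eps d}{\log d}\Big).\]
\end{proposition}

\begin{proof}
Mark each word independently with probability $\eps$. Let $\mathcal M$ be the set of marked words with no marked proper prefix. No word of $\mathcal M$ is a prefix of another, so $\sum_{v\in\mathcal M}a_v^2\le1$. Let the $Y_v$ be independent of each other and of the marks, with the uniform law $\rho$ on $\{\pm\sqrt d\,e_i:1\le i\le d\}$, where $(e_i)$ is the canonical basis. The series
\[X=\sum_{v\in\mathcal M}a_vY_v\]
converges in $L^2$, and each coordinate of $X$ has second moment at most one. Let $\mu^\eps$ be the law of $X$. Conditioning on the mark of the empty word gives
\[\mu^\eps=\eps\rho+(1-\eps)T\mu^\eps,\]
so $\mu^\eps$ has defect at most $\eps$.

Let $A=\{\|x\|_\infty\ge\sqrt{200\log d}\}$ and $w=\sqrt{200\log d/d}$, which is at most one for $d\ge d_0$. If some word of $I_w$ is marked, then there is $v\in\mathcal M\cap I_w$, and $a_vY_v\in A$. At least one of the two signs of $Y_v$ then puts $X$ in $A$. By Lemma \ref{lem:tree},
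\begin{equation}\label{eq:muA}
\mu^\eps(A)\ge\tfrac12\big(1-e^{-\eps|I_w|}\big)\ge c\min(1,\eps d/\log d).
\end{equation}
If $G\in\G_d$ and $\|\mu^\eps-G\|_{TV}\le1/4$, Chebyshev's inequality gives $G\{|x_i|\le2\}\ge1/2$ for each $i$. Every coordinate of $G$ thus has standard deviation at most $3$, and
\begin{equation}\label{eq:GA}
G(A)\le2d\exp(-200\log d/18)\le2d^{-10}.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item $\eps\ge d^{-3}$: for $d_0$ large, \eqref{eq:muA} and \eqref{eq:GA} prove the claim with the law $\mu^\eps$.
\item $\eps<d^{-3}$: let $\mu^*$ be the law constructed above with parameter $d^{-3}$. By Theorem \ref{th:TV} there is $G_0\in\G_d$ such that $h=\mu^*-G_0$ satisfies $\|h\|_{TV}\le Cd^{-2}\le1/4$. By \eqref{eq:muA} and \eqref{eq:GA},
\[G_0(A)\le2d^{-10},\qquad h(A)\ge cd^{-2}/\log d.\]
Lemma \ref{lem:basic}(4) gives $\|h-L_{G_0}h\|_{TV}\le d^{-3}+Cd^{-4}$. By the same lemma, for $\theta\in(0,1]$ the mixture $\mu=G_0+\theta h$ has defect at most $C_3\theta d^{-3}$, for some constant $C_3\ge1$. We take $\theta=\eps d^3/C_3$.

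Let $G\in\G_d$. If $\|\mu-G\|_{TV}\ge\theta d^{-2}=\eps d/C_3$, the required bound holds for this $G$. Otherwise $\|G-G_0\|_{TV}\le C\theta d^{-2}\le1/200$, and Corollary \ref{cor:rare} gives $|G(A)-G_0(A)|\le C\theta d^{-7}$. Hence
\[\mu(A)-G(A)\ge\theta\Big(\frac{cd^{-2}}{\log d}-Cd^{-7}\Big)\ge\frac{c\,\eps d}{\log d}.\qedhere\]
\end{itemize}
\end{proof}

For $d<d_0$ we have $\Lambda\le C\lambda$. Propositions \ref{prop:low1} and \ref{prop:low2} therefore give $\Delta_{TV}(\eps,d)\ge c\min(1,\eps\Lambda)$ for all $\eps$ and $d$. Together with Theorem \ref{th:TV}, this proves the second result of the Introduction.

\section{An application to testing normality}

Tests of normality based on P\'olya's characterization need no estimate of the variance. Their Bahadur efficiency against particular families of alternatives has been studied by Litvinova and Nikitin \cite{LN1,LN2}. The results of Section 3 describe the uniform behaviour of the two-sample Kolmogorov--Smirnov version of such a test.

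Let $n=2$, and let $X_1,\dots,X_{3N}$ be independent with law $\mu$ on $\R$. Denote by $F_N$ the empirical distribution function of $X_1,\dots,X_N$, and by $H_N$ that of $a_1X_{N+2i-1}+a_2X_{N+2i}$, $1\le i\le N$. For $\alpha\in(0,1)$, let $k_\alpha$ be the upper $\alpha$-quantile of $\sqrt2$ times the supremum norm of a Brownian bridge. The test rejects normality if
\[\sqrt N\sup_x|F_N(x)-H_N(x)|>k_\alpha.\]
Under $\No(0,\sigma^2)$, $\sigma>0$, the law of the statistic does not depend on $\sigma$, and the asymptotic level is $\alpha$. Write $\operatorname{dist}(\mu)=\inf_{G\in\G_1}\|\mu-G\|_K$.

\begin{corollary}
The separation rate of this test is $\log N/\sqrt N$, in the following sense.
\begin{enumerate}[(1)]
\item For every $\beta\in(0,1)$ there is $C_{\alpha,\beta}$ such that, for all large $N$, the test has power at least $1-\beta$ against every $\mu$ with $\operatorname{dist}(\mu)\ge C_{\alpha,\beta}\log N/\sqrt N$.
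\item If $r_N=o(\log N/\sqrt N)$, there are laws $\mu_N$, with $\operatorname{dist}(\mu_N)\ge r_N$ for large $N$, under which the rejection probability tends to $\alpha$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Choose $x$ with $4e^{-2x^2}\le\beta$, and put $\eps_N=(k_\alpha+2x)/\sqrt N$. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the power is at least $1-\beta$ whenever $\|\mu-T\mu\|_K>\eps_N$. By Theorem \ref{th:K}, this is the case as soon as $\operatorname{dist}(\mu)>C\eps_N\log(e/\eps_N)$.

(2) Let $c$ be the constant of Proposition \ref{prop:low1}, and put $\eps_N=\max(2r_N/(c\log N),1/N)=o(N^{-1/2})$. For large $N$ that proposition provides $\mu_N$ with defect at most $\eps_N$ and $\operatorname{dist}(\mu_N)\ge r_N$. Let $F$ and $H$ be the continuous distribution functions of $\mu_N$ and $T\mu_N$. With independent uniform empirical processes $U_N$ and $U_N'$, we have in law
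\[\sqrt N(F_N-H_N)=U_N\circ F-U'_N\circ H+\sqrt N(F-H).\]
The last term tends to zero uniformly. By asymptotic equicontinuity, so does $U_N'\circ H-U_N'\circ F$, in probability. The statistic therefore has the same limit law as under the null hypothesis.
\end{proof}

By the Dvoretzky--Kiefer--Wolfowitz inequality again, a test based on $\inf_{G\in\G_1}\sup_x|F_N(x)-G((-\infty,x])|$ detects all alternatives at distance $C/\sqrt N$, for $C$ large enough. Testing through the characterization in this way thus costs exactly a factor of order $\log N$.

\end{document}
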